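\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Theorem}{Theorem~\ref{main.thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\quad}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\summ}{sum}
\newcommand{\fm}{\mathfrak m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Frobenius limits over the rings of invariants of finite group schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

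\begin{document}
\maketitle

\begin{abstract}
Let a finite group scheme $G$ over a perfect field $k$ of characteristic $p>0$ act linearly on a polynomial ring $S$. For small actions, Hashimoto and Kobayashi computed the Frobenius limit of $L^G$, where $L$ is a reflexive graded $(G,S)$-submodule of a finite $S$-free one. We give a short proof of their theorem, in which the limit is computed without using the group scheme. We show that if $S$ is finite over a graded subalgebra $A$, then every finitely generated $\QQ$-graded $A$-module $E$ has the Frobenius limit $(\rank_AE/\rank_AS)[S]$. It follows that their formula holds for every generically free action and every $S$-finite graded $(G,S)$-module $L$, and that the error at the $e$th step is $O(p^{-e})$.
\end{abstract}

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and $A$ a finitely generated positively graded domain of dimension $d$ with $A_0=k$. The Frobenius direct image ${}^eA$ has rank $p^{de}$, and its direct summands reflect the singularity of $A$.

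The asymptotic multiplicities of these summands were first considered by Smith and Van den Bergh \cite{SVdB}. For the free summand one obtains the $F$-signature $s(A)$ of Huneke and Leuschke \cite{HL}, whose existence is due to Tucker \cite{Tucker}. For an arbitrary indecomposable module $N$ one obtains the generalized $F$-signature $s(N,A)$ of Hashimoto and Nakajima \cite{HN}. Hashimoto and Symonds \cite{HS} treated all the summands at once by means of the Frobenius limit $\FL(E)=\lim_{e\to\infty}[{}^eE]/p^{de}$ of a graded module $E$, see (\ref{normed.par}).

Now let $A=S^G$, where $G$ acts linearly on a polynomial ring $S$. For a small action of a finite group of order prime to $p$, the equality $s(A)=1/|G|$ is a theorem of Watanabe and Yoshida \cite{WY}, and the numbers $s(N,A)$ were found in \cite{HN}. The Frobenius limit for a finite group of any order was determined in \cite{HS}, and Hashimoto and Kobayashi \cite{HK} extended the formula to small actions of finite group schemes.

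The aim of this paper is to give a short proof of the main theorem of \cite{HK}. We prove it in the following form.

\begin{Theorem}
Let $G$ be a finite group scheme over a perfect field $k$ of characteristic $p>0$. Let $S=\Sym V$ with its standard grading, where $V$ is a finite-dimensional $G$-module, and set $A=S^G$. Suppose that the action on $\Spec S$ is generically free, as is the case if it is small. Denote by $P_1,\ldots,P_r$ the projective covers of the simple $G$-modules $k=V_1,\ldots,V_r$. Then every $S$-finite $\QQ$-graded $(G,S)$-module $L$ satisfies
\[
\FL(L^G)=\frac{\rank_SL}{\dim_kk[G]}[S]
=\frac{\rank_SL}{\dim_kk[G]}\sum_{i=1}^r\frac{\dim_kV_i}{\dim_k\End_GV_i}[(P_i\otimes_kS)^G],
\]
where $[S]$ is the class of the $A$-module $S\cong(S\otimes_kk[G])^G$.
\end{Theorem}

The theorem of \cite{HK} is the case that the action is small and $L$ is a reflexive graded $(G,S)$-submodule of a finite $S$-free one. The proof there is equivariant. It adapts \cite[section~4]{HS} to \'etale group schemes, and passes from free modules to their reflexive submodules. It then treats $G=G^\circ\rtimes G_{\mathrm{red}}$ through an equivalence between reflexive $(G,S)$-modules and reflexive $A$-modules.

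None of these steps is needed here. If $E$ is an $A$-module of rank $\ell$ and $n=\rank_AS$, then the multiplication by some nonzero $c\in A$ on $S^\ell$ factors through $E^n$. A count of monomials shows that the map induced by $c$ on the free $S$-module ${}^eS$ is split injective on a free summand of almost full rank. So ${}^eE^n$ has almost $\ell p^{de}$ copies of $S$ as a summand, and a count of generators shows that the rest is negligible. This gives $\FL(E)=(\ell/n)[S]$ (Proposition~\ref{limit.prop}). The group scheme enters only in computing $\ell$ and $n$ and in decomposing $S$.

The comparison of two modules of the same rank by maps in both directions is an idea of Monsky \cite{Monsky}; see also \cite[section~3]{Tucker} and \cite[Lemma~6.9]{DPY}. The closest precedent for Proposition~\ref{limit.prop} is the computation of the $F$-signature of a ring with a finite regular extension, which rests on the fact that the $F$-signature of a module is proportional to its rank; see \cite[Corollary~4.13]{Tucker} and \cite[Remark~4.7]{Yao}. That computation corresponds to the coefficient of $[A]$ in our formula. Smirnov and Tucker \cite{ST} recently proved a similar proportionality for the number of surjections onto a fixed module. What we add is to split off copies of $S$ itself, which controls all the indecomposable summands simultaneously and gives convergence in norm.

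Section~2 contains two classical lemmas on invariants, with proofs. In section~3, we compute the limit, and derive the theorem and the generalized $F$-signatures. No result of \cite{HK} or \cite{HS} is used.

\section{Preliminaries}

\para\label{setting.par}
Let $k$ be a field, $G$ a finite $k$-group scheme, and $|G|=\dim_kk[G]$. We write $kG$ for the dual Hopf algebra $k[G]^*$. A $G$-module is a right $k[G]$-comodule, with coaction denoted by $\omega$, or equivalently a left $kG$-module. For a commutative $G$-algebra $B$, a $(G,B)$-module is a left module over the smash product $B\#kG$, whose underlying left $B$-module is $B\otimes_kkG$.

We use two textbook facts.
\begin{enumerate}
\item[(a)] A commutative $G$-algebra $B$ is integral over $B^G$ \cite[Theorem~4.2.1]{Montgomery}.
\item[(b)] A finite-dimensional Hopf algebra is a Frobenius algebra \cite[Theorem~2.1.3]{Montgomery}. Thus $k[G]\cong kG$ as $G$-modules.
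\end{enumerate}
In (b), $k[G]$ may carry either of the two regular representations, since the antipode is an isomorphism between them.

Let $V$ be a finite-dimensional $G$-module, $S=\Sym V$, and $A=S^G$. By (a) and the Artin--Tate lemma, $S$ is finite over $A$, and $A$ is a finitely generated $k$-algebra.

\para
Set $X=\Spec S$. As in \cite{HK}, the action is called \emph{small} if $X\to\Spec A$ is a principal $G$-bundle outside a closed subset of $\Spec A$ of codimension at least two. It is called \emph{generically free} if $G$ acts freely on some nonempty $G$-stable open subset $U$ of $X$. This means that $G\times U\to U\times U$, $(g,x)\mapsto(gx,x)$, is a monomorphism. A small action is generically free.

The next lemma is Galois descent over the field of fractions, cf.\ \cite[Chapter~8]{Montgomery}.

\begin{lemma}\label{rank.lem}
If the action is generically free, then $\rank_AS=|G|$, and $\rank_AL^G=\rank_SL$ for every $S$-finite $(G,S)$-module $L$.
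\end{lemma}

\begin{proof}
Let $K$ be the field of fractions of $A$. As $S$ is finite over $A$, the field of fractions of $S$ is $Q=K\otimes_AS$. Since $L^G$ is the kernel of the $A$-linear map $y\mapsto\omega(y)-y\otimes1$, we have $(K\otimes_AL)^G=K\otimes_AL^G$. In particular, $Q^G=K$.

Set $T=Q\#kG$. We claim that the action map $\theta:T\to\End_KQ$ is bijective. The field $Q$ is a simple $T$-module with $\End_TQ=Q^G=K$, and $[Q:K]<\infty$. So $\theta$ is surjective by the Jacobson density theorem.

Let $\xi\in X(Q)$ be the generic point. The orbit map $G_Q\to X_Q$, $g\mapsto g^{-1}\xi$, is finite, and it is a monomorphism by assumption. So it is a closed immersion, which says that $\omega(S)$ spans $Q\otimes_kk[G]$ over $Q$. An element $t$ of $T=Q\otimes_kk[G]^*$ is a $Q$-linear form on this space, and its value at $\omega(s)$ is $\theta(t)(s)$. Hence $\theta(t)=0$ implies $t=0$, and the claim follows.

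Comparing dimensions, we get $|G|=[Q:K]$. Moreover, every module over $T\cong\End_KQ$ is a direct sum of copies of $Q$. So $K\otimes_AL\cong Q^\ell$ as $T$-modules, where $\ell=\rank_SL$. Taking invariants gives $K\otimes_AL^G\cong K^\ell$.
\end{proof}

\para
Let $k=V_1,\ldots,V_r$ be the simple $G$-modules, with projective covers $P_1,\ldots,P_r$. We set
\[
M_i=(P_i\otimes_kS)^G,\qquad m_i=\frac{\dim_kV_i}{\dim_k\End_GV_i}.
\]

\begin{lemma}\label{decomposition.lem}
As graded $A$-modules, $S\cong(S\otimes_kk[G])^G\cong\bigoplus_{i=1}^rM_i^{m_i}$.
\end{lemma}

\begin{proof}
As $k[G]$ is the dual of the $G$-module $kG$, we have $(S\otimes_kk[G])^G\cong\Hom_G(kG,S)\cong S$. These maps are $A$-linear and preserve degrees. By (\ref{setting.par})(b), $k[G]\cong kG\cong\bigoplus_iP_i^{n_i}$ for some integers $n_i$. Applying $\Hom_G(-,V_i)$, we get $\dim_kV_i=n_i\dim_k\End_GV_i$. So $n_i=m_i$, and the second isomorphism follows.
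\end{proof}

\section{Frobenius limits and $F$-signatures}

\para\label{normed.par}
From here on, $k$ is perfect of characteristic $p>0$, and $q=p^e$. Let $S=k[x_1,\ldots,x_d]$ with $\deg x_i=1$. Let $A$ be \emph{any} graded $k$-subalgebra of $S$ over which $S$ is finite, and $\fm$ its irrelevant ideal. Modules are finitely generated and $\QQ$-graded, and a homogeneous map may have any rational degree. For an $A$-module $E$, we set $\mu(E)=\dim_kE/\fm E$.

We recall the definitions of \cite{HS}. The Krull--Schmidt theorem holds for graded $A$-modules. Let $\Theta^\circ(A)$ be the real vector space whose basis consists of the indecomposable ones, taken up to isomorphism and shift of degree. Each $E$ has a class $[E]\in\Theta^\circ(A)$, additive on direct sums. The norm is given on this basis by
\[
\Bigl\lVert\sum_Nc_N[N]\Bigr\rVert=\sum_N|c_N|\,\mu(N),
\]
so that $\norm{[E]}=\mu(E)$ for every $E$.

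The module ${}^eE=\{{}^ey\mid y\in E\}$ is the additive group $E$ with $a\cdot{}^ey={}^e(a^qy)$ and $\deg{}^ey=(\deg y)/q$. The functor ${}^e(-)$ is exact and takes shifts to shifts. We use the same notation for $S$-modules and for $k$-vector spaces. The \emph{Frobenius limit} of $E$ is $\FL(E)=\lim_{e\to\infty}[{}^eE]/q^d$, if this limit exists in $\Theta^\circ(A)$.

\para\label{torsion.par}
If $E$ is killed by a nonzero element of $A$, then $\mu({}^eE)=O(q^{d-1})$. Indeed, let $\fm$ be generated by $t$ elements, so that $\fm^{tq}$ lies in the ideal $\fm^{[q]}$ generated by their $q$th powers. As $k$ is perfect,
\[
\mu({}^eE)=\dim_kE/\fm^{[q]}E\leq\dim_kE/\fm^{tq}E,
\]
and the Hilbert--Samuel polynomial of $E$ has degree at most $d-1$.

\begin{lemma}\label{split.lem}
Let $c\in S$ be a nonzero form of degree $\delta$, and let $q>\delta$. Then ${}^eS$ has a graded free $S$-submodule $D$ of rank $(q-\delta)^d$ such that the map $D\to{}^eS$, ${}^es\mapsto{}^e(cs)$, has a homogeneous $S$-linear left inverse.
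\end{lemma}

\begin{proof}
Let $W_j\subset S$ be the $k$-span of the $j^d$ monomials whose exponents are all less than $j$. As $k$ is perfect, ${}^eS=S\otimes_k{}^eW_q$. Set $D=S\otimes_k{}^eW_{q-\delta}$. The multiplication by $c$ maps $W_{q-\delta}$ injectively into $W_q$. This map of graded vector spaces has a homogeneous left inverse, and applying $S\otimes_k{}^e(-)$ to it gives the map in the statement.
\end{proof}

\begin{proposition}\label{limit.prop}
Let $A\subset S$ be as in {\rm(\ref{normed.par})}, and $n=\rank_AS$. Every finitely generated $\QQ$-graded $A$-module $E$ of rank $\ell$ satisfies
\[
\norm{\frac{[{}^eE]}{q^d}-\frac{\ell}{n}[S]}=O(1/q).
\]
In particular, $\FL(E)$ exists and equals $(\ell/n)[S]$.
\end{proposition}

\begin{proof}
Taking maximal $A$-linearly independent sets of homogeneous elements, we get graded free $A$-submodules $F\subset S$ and $F'\subset E$ of ranks $n$ and $\ell$. The quotients are torsion, so there is a nonzero homogeneous $a\in A$ with $aS\subset F$ and $aE\subset F'$. Set $c=a^2$, $\delta=\deg c$, and
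\[
Y=S\otimes_AF',\qquad Z=F\otimes_AE.
\]
Thus $Y$ is a direct sum of $\ell$ shifts of $S$, and $Z$ is a direct sum of $n$ shifts of $E$. Define homogeneous $A$-linear maps
\[
\alpha:Y\to Z,\quad s\otimes y\mapsto(as)\otimes y,\qquad
\beta:Z\to Y,\quad s\otimes y\mapsto s\otimes(ay).
\]
Both $\beta\alpha$ and $\alpha\beta$ are the multiplication by $c$.

Let $q>\delta$, and apply Lemma~\ref{split.lem} to each of the $\ell$ summands of $Y$. We get a graded submodule $D_e\subset{}^eY$, which is a direct sum of $\ell(q-\delta)^d$ shifts of $S$, and a homogeneous $S$-linear map $\pi:{}^eY\to D_e$ such that the composite
\[
D_e\hookrightarrow{}^eY\xrightarrow{\;{}^e\alpha\;}{}^eZ\xrightarrow{\;{}^e\beta\;}{}^eY\xrightarrow{\;\pi\;}D_e
\]
is the identity. So the graded $A$-module ${}^eZ$ is the direct sum of a shift of $D_e$ and the kernel $C_e$ of $\pi\circ{}^e\beta$. Hence
\begin{equation}\label{split.eq}
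n[{}^eE]=[{}^eZ]=\ell(q-\delta)^d[S]+[C_e].
\end{equation}

It remains to bound $\norm{[C_e]}=\mu(C_e)$. Consider the exact sequence
\[
{}^eY\to{}^eZ\to{}^e(\Coker\alpha)\to0.
\]
Here ${}^eY$ is a direct sum of $\ell q^d$ shifts of $S$, and $\Coker\alpha$ is killed by $c$. So $\mu({}^eZ)\leq\ell q^d\mu(S)+O(q^{d-1})$ by (\ref{torsion.par}), and
\[
0\leq\mu(C_e)=\mu({}^eZ)-\ell(q-\delta)^d\mu(S)
\leq\ell\bigl(q^d-(q-\delta)^d\bigr)\mu(S)+O(q^{d-1}).
\]
As $\delta$ is independent of $e$, both $q^d-(q-\delta)^d$ and $\mu(C_e)$ are $O(q^{d-1})$. Dividing (\ref{split.eq}) by $nq^d$ completes the proof.
\end{proof}

\begin{theorem}\label{main.thm}
Let $G$ be a finite group scheme over a perfect field $k$ of characteristic $p>0$. Let $S=\Sym V$ with its standard grading, where $V$ is a finite-dimensional $G$-module, and set $A=S^G$. Suppose that the action on $\Spec S$ is generically free, as is the case if it is small. Denote by $P_1,\ldots,P_r$ the projective covers of the simple $G$-modules $k=V_1,\ldots,V_r$. Then every $S$-finite $\QQ$-graded $(G,S)$-module $L$ satisfies
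\[
\FL(L^G)=\frac{\rank_SL}{\dim_kk[G]}[S]
=\frac{\rank_SL}{\dim_kk[G]}\sum_{i=1}^r\frac{\dim_kV_i}{\dim_k\End_GV_i}[(P_i\otimes_kS)^G],
\]
where $[S]$ is the class of the $A$-module $S\cong(S\otimes_kk[G])^G$.
\end{theorem}

\begin{proof}
As $L$ is finite over the Noetherian ring $A$, so is its graded submodule $L^G$. Apply Proposition~\ref{limit.prop} to $E=L^G$. By Lemma~\ref{rank.lem}, $\ell=\rank_SL$ and $n=\dim_kk[G]$, which gives the first equality. The rest is Lemma~\ref{decomposition.lem}.
\end{proof}

\para
For an indecomposable graded $A$-module $N$, let $\summ(N,E)$ be the coefficient of $[N]$ in $[E]$. The generalized $F$-signature is $s(N,E)=\lim_{e\to\infty}\summ(N,{}^eE)/q^d$, and the $F$-signature is $s(A)=s(A,A)$. Each coefficient is a continuous function on $\Theta^\circ(A)$, so Proposition~\ref{limit.prop} yields the following. It applies to $A=S^G$ with no freeness assumption.

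\begin{corollary}\label{general.cor}
For $A\subset S$ as in {\rm(\ref{normed.par})}, the limit $s(N,E)$ exists for all $N$ and $E$, and
\[
s(N,E)=\frac{\rank_AE}{\rank_AS}\summ(N,S).
\]
\end{corollary}

Finally we recover the numerical formulas of \cite{HK}. This is the only place where we need smallness. For the cases of the formula for $s(A)$ that were known before \cite{HK}, see \cite{WY,CST,Carvajal-Rojas} when $G$ is linearly reductive, and \cite{Broer,Yasuda,LMM} when it is not.

\begin{corollary}\label{small.cor}
In the situation of Theorem~\ref{main.thm}, suppose that the action is small.
\begin{enumerate}
\item[\rm(1)] The modules $M_1,\ldots,M_r$ are indecomposable, and no two are isomorphic up to shift. We have $s(M_i,A)=m_i/|G|$, and $s(N,A)=0$ for an indecomposable $N$ that is not a shift of any $M_i$.
\item[\rm(2)] If $G$ is linearly reductive, then $s(A)=1/|G|$. If not, then $s(A)=0$.
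\end{enumerate}
\end{corollary}

\begin{proof}
(1). The action map $\theta:S\#kG\to\End_AS$ is the $S$-dual of
\[
S\otimes_AS\to S\otimes_kk[G],\qquad b\otimes s\mapsto b\,\omega(s).
\]
By smallness, the latter map is bijective at the primes of $S$ of height at most one. As duals of finite $S$-modules are reflexive, $\theta$ is bijective. So $\End_AS$ is zero in negative degrees, and its component of degree zero is $kG$.

Since $P_i$ is an indecomposable summand of $k[G]$, we have $P_i^*\cong kG\,\epsilon_i$ for a primitive idempotent $\epsilon_i\in kG$. Then $M_i\cong\Hom_G(P_i^*,S)\cong\epsilon_iS$. The endomorphisms of $\epsilon_iS$ of degree zero form the local ring $\epsilon_i\,kG\,\epsilon_i$, so $M_i$ is indecomposable.

A homogeneous isomorphism $\epsilon_iS\to\epsilon_jS$ and its inverse extend by zero to endomorphisms of $S$ of opposite degrees. Both therefore have degree zero, and are given by $u\in\epsilon_j\,kG\,\epsilon_i$ and $v\in\epsilon_i\,kG\,\epsilon_j$ with $vu=\epsilon_i$ and $uv=\epsilon_j$. This forces $kG\,\epsilon_i\cong kG\,\epsilon_j$, and so $i=j$. The signatures can now be read off from Theorem~\ref{main.thm} with $L=S$.

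(2). If $G$ is linearly reductive, then $P_1=k$, $M_1=A$, and $m_1=1$, so $s(A)=1/|G|$. Conversely, suppose that $s(A)\neq0$. By (1), $A$ is a shift of some $M_i$, and $\dim_kP_i=\rank_AM_i=1$ by Lemma~\ref{rank.lem}. Then $k\cong P_i\otimes_kP_i^*$ is projective, that is, $G$ is linearly reductive.
\end{proof}

\end{document}
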